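\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathptmx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hilb}{Hilb}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\nn{\mathfrak n}
\def\bb{\mathbf b}
\def\ba{\mathbf a}
\def\Rees{\mathcal R}

\title{Products of Borel fixed determinantal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study products of ideals of minors, of arbitrary sizes, taken from northwest blocks of a generic matrix. Suppose that the characteristic is $0$ and that no block is smaller than another in both directions. We give a primary decomposition of every such product and show that the multi-Rees algebra is normal and has rational singularities. Neither hypothesis can be dropped. For blocks of initial rows we also compute the initial ideals and the equivariant Hilbert series. The proof exchanges minors for permanents, and then uses Frobenius splitting and the Poincar\'e--Birkhoff--Witt theorem to reduce the problem to one on flows in networks.
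\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $0$, $X=(x_{ij})$ an $m\times n$ matrix of indeterminates, and $R=K[X]$. We write $X_{ab}$ for the block formed by the first $a$ rows and the first $b$ columns, and $I_t(X_{ab})$ for the ideal of its $t$-minors. These ideals are fixed by a Borel subgroup of $\GL_m\times\GL_n$, and every prime ideal fixed by this group is a sum of them \cite{Fu}. Our subject is their products
\begin{equation}\label{product}
J=I_{t_1}(X_{a_1b_1})\cdots I_{t_d}(X_{a_db_d}),\qquad 1\le t_j\le\min(a_j,b_j).
\end{equation}

Two extreme cases are well understood. If every block is the whole matrix, then $J$ is fixed by $\GL_m\times\GL_n$. Its primary decomposition is due to De Concini, Eisenbud and Procesi \cite{DEP}, and the Rees algebras and initial ideals were treated by Bruns \cite{Br} and by Bruns and Conca \cite{BC1,BC2}. If the blocks vary but the minors are maximal, then one has the theorems of Berget, Bruns and Conca \cite{BBC} for $t_j=a_j$, $b_j=n$, and of Bruns and Conca \cite{BC3} for $t_j=a_j$ and arbitrary $b_j$. In this article the blocks and the sizes vary at the same time. We say that the blocks \emph{form a ladder} if there are no $i,j$ with $a_i<a_j$ and $b_i<b_j$.

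The following statement collects Theorems \ref{main}, \ref{rees}, \ref{ladder} and \ref{hilbert}.

\begin{theorem*}
Suppose that the blocks in \eqref{product} form a ladder.
\begin{enumerate}
\item $J$ is an intersection of symbolic powers of ladder determinantal prime ideals, with explicit exponents. In particular $J$ is integrally closed.
\item The multi-Rees algebra of the factors of $J$ is a normal Cohen--Macaulay domain with rational singularities.
\item If $b_j=n$ for all $j$, then the initial ideal of $J$ for a diagonal order and the decomposition of $J$ as a $\GL_n$-module are given by explicit conditions on disjoint increasing sequences.
\end{enumerate}
\end{theorem*}

Without the ladder condition, (1) and (2) fail for a $3\times3$ matrix (Example \ref{nested}), and (1) fails in characteristic $2$ (Example \ref{char2}). As consequences we obtain the initial ideals and the normalized Rees algebras of all products of the prime ideals fixed by a Borel subgroup of $\GL_m$ and by $\GL_n$. In particular, the normalized blowup of a Grassmannian along any Schubert variety has rational singularities.

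The heart of the matter is the case $b_j=n$, to which the others reduce in Section \ref{SectLadder}. In Section \ref{SectSymb} we relate symbolic powers to the minors of block diagonal matrices. Section \ref{SectFrob} constructs bases that are adapted to many valuations at once. The main step is Theorem \ref{weight}, which computes the Borel submodule generated by a weight space of a $\GL_\ell$-module. In Section \ref{SectPrim} a change of signs turns it into the primary decomposition of $J$. Rees algebras are discussed in Section \ref{SectSagbi} and Hilbert series in Section \ref{SectHilb}.

The theorem belongs to the study of products with good primary decompositions surveyed in \cite{BC4}; in the terminology used there, $J$ is $P$-adically closed. The earlier proofs rest on bases of standard bitableaux or on multiplicity free decompositions, and neither is available here. Recent work on products of non-maximal minors, such as \cite{BMMSS}, also concerns ideals that are fixed by the full group. The results of \cite{BBC,BC3} hold in all characteristics and include linear resolutions. We make no assertion about free resolutions.

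Several of our tools come from elsewhere. The use of Greene's invariants for determinantal ideals is taken from \cite{BC1}, and the differentiation argument in Proposition \ref{fitting} from Sullivant \cite{Su}. The Frobenius splittings are those of Knutson \cite{Kn}. They have been applied to symbolic powers of determinantal and ladder determinantal ideals in \cite{DMN,DMNSV}. The filtrations in Section \ref{SectWeight} are the ones behind Mirkovi\'c--Vilonen polytopes \cite{BKK}, and our adapted bases serve as an elementary substitute for canonical bases.

\section{Symbolic powers and chains}\label{SectSymb}

Until Section \ref{SectLadder} all blocks have $n$ columns, and we write $I_t(a)=I_t(X_{an})$. By convention $I_t(a)=R$ for $t\le0$, and $I_t(a)=0$ for $t>\min(a,n)$. The symbol $[A\,|\,C]$ denotes the minor with rows $A$ and columns $C$, and $c_+=\max(c,0)$.

A \emph{rank function} is a map $r:\{0,\dots,m\}\to\{0,\dots,n\}$ with $r(0)=0$ and $r(a)-r(a-1)\in\{0,1\}$ for all $a$. It defines the ideal
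$$
P_r=\sum_{a=1}^m I_{r(a)+1}(a).
$$
Let $i_1<\dots<i_\rho$, $\rho=r(m)$, be the rows at which $r$ increases. We call them the \emph{pivot rows}. Then $P_r$ is the ideal cogenerated by $[i_1\dots i_\rho\,|\,1\dots\rho]$. It is prime \cite[6.3]{BV}. We fix a \emph{diagonal} monomial order, that is, one for which the initial monomial of each minor is its main diagonal. By Herzog and Trung \cite[2.4]{HT}, the minors that define $P_r$ form a Gr\"obner basis.

We need coordinates along $P_r$. Set $\delta_k=[i_1\dots i_k\,|\,1\dots k]$ and $\delta=\delta_1\cdots\delta_\rho$. For a non-pivot row $a$ and a column $l>k=r(a)$ set
$$
u_{al}=[i_1\dots i_k\,a\,|\,1\dots k\,l]/\delta_k .
$$
Let $x'$ be the set of those $x_{ij}$ for which no $u_{ij}$ has been defined. Then $u_{al}-x_{al}\in\ZZ[x',\delta^{-1}]$, and so
\begin{equation}\label{coord}
\ZZ[X][\delta^{-1}]=\ZZ[x',\delta^{-1}][u].
\end{equation}
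The number of the variables $u_{al}$ is
\begin{equation}\label{height}
h_r=\sum_{a\text{ non-pivot}}(n-r(a))=n(m-\rho)-\sum_{a=1}^m r(a)+\binom{\rho+1}2 .
\end{equation}
Modulo $(u)$, every non-pivot row is a linear combination of the pivot rows above it. Hence $P_rR[\delta^{-1}]=(u)$. If $v_r$ denotes the order in the variables $u$, then
$$
P_r^{(c)}=\{f\in R: v_r(f)\ge c\}.
$$
We take this as the definition if $c\le0$ or $P_r=0$. Row operations put all but $r(a)$ of the first $a$ rows into $(u)$. Therefore
\begin{equation}\label{order}
I_t(a)\subset P_r^{(t-r(a))}.
\end{equation}

For a sequence $\bb=b_1,\dots,b_k$ of row indices we set $r(\bb)=\sum r(b_i)$ and
$$
F_c(\bb)=\sum_{s_1+\dots+s_k=c}I_{s_1}(b_1)\cdots I_{s_k}(b_k),\qquad s_i\ge0.
$$
This is the ideal of $c$-minors of the block diagonal matrix with the blocks $X_{b_in}$.

We regard a monomial $M$ as a multiset of positions, partially ordered by $(i,j)<(i',j')$ if $i<i'$ and $j<j'$. The chains of this poset are the diagonals of minors that divide $M$. Call $M$ \emph{$r$-admissible} if, for all $a$, its chains in the first $a$ rows have at most $r(a)$ elements. By the theorem of Herzog and Trung this means that $M\notin\ini(P_r)$. We define two functions.
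\begin{itemize}
\item $\gamma_r(M)$ is the least number of factors whose removal makes $M$ $r$-admissible.
\item $\alpha_\bb(M)$ is the largest total size of disjoint, possibly empty, chains $C_1,\dots,C_k$ of $M$ such that $C_i$ lies in the first $b_i$ rows.
\end{itemize}

The two functions determine each other. To see this we use the following theorems on a finite poset. The largest size of a union of $k$ chains is the minimum of $\sum\min(|A|,k)$ over the partitions of the poset into antichains $A$ (Greene \cite{Gr}). The same holds with chains and antichains exchanged (Greene and Kleitman \cite{GK}).

\begin{lemma}\label{minmax}
For every monomial $M$,
$$
\alpha_\bb(M)=\min_r\bigl(\gamma_r(M)+r(\bb)\bigr)
\qquad\text{and}\qquad
\gamma_r(M)=\max_\bb\bigl(\alpha_\bb(M)-r(\bb)\bigr).
$$
Here $\bb$ runs through the sequences of all lengths.
\end{lemma}

\begin{proof}
The inequality $\alpha_\bb(M)\le\gamma_r(M)+r(\bb)$ is clear. We must find $r$ for given $\bb$, and $\bb$ for given $r$, with the opposite inequality. Choose $L>\deg M$.

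Let $\bb$ be given; we may assume $k\ge1$. Enlarge $M$ to a poset $\Pi$ by adding mutually incomparable chains $Z_1,\dots,Z_k$ of $L$ elements each, with $Z_i$ above the elements of $M$ in the first $b_i$ rows. A largest union of $k$ chains of $\Pi$ meets every $Z_i$, and therefore has $kL+\alpha_\bb(M)$ elements. By Greene's theorem there is a union $Q$ of $h$ antichains, for some $h$, with
$$
kh+|\Pi\setminus Q|=kL+\alpha_\bb(M).
$$
Let $r(a)$ be the largest size of a chain of $Q\cap M$ in the first $a$ rows. Then $r$ is a rank function and $|M\setminus Q|\ge\gamma_r(M)$. Since the chains of $Q$ have at most $h$ elements, $|Z_i\setminus Q|\ge L-h+r(b_i)$. It follows that $\alpha_\bb(M)\ge\gamma_r(M)+r(\bb)$.

Now let $r$ be given and $\rho=r(m)$. For $\rho=0$ we split $M$ into chains of one element. Otherwise we enlarge $M$ by antichains $Z_1<\dots<Z_\rho$ of $L$ elements each, with $Z_i$ above the elements of $M$ in the rows $a$ with $r(a)<i$. A subset that meets every $Z_i$ is a union of $\rho$ antichains if and only if its part in $M$ is $r$-admissible. So a largest union of $\rho$ antichains omits exactly $\gamma_r(M)$ elements. By the theorem of Greene and Kleitman there are disjoint chains $C_i$ with $|C_i|>\rho$ and $\sum(|C_i|-\rho)=\gamma_r(M)$. Let $b_i$ be the row of the last element of $C_i\cap M$. At most $\rho-r(b_i)$ elements of $C_i$ lie outside $M$. Hence $\gamma_r(M)\le\sum(|C_i\cap M|-r(b_i))\le\alpha_\bb(M)-r(\bb)$.
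\end{proof}

\begin{proposition}\label{fitting}\leavevmode
\begin{enumerate}
\item $\ini(P_r^{(c)})$ is spanned by the monomials $M$ with $\gamma_r(M)\ge c$.
\item $F_c(\bb)=\bigcap_r P_r^{(c-r(\bb))}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $0\ne f\in P_r^{(c)}$ and $M=\ini(f)$. Suppose that $M'$ divides $M$ and $\deg M'<c$. The partial derivative of $f$ with respect to $M'$ lies in $P_r$ and has the initial monomial $M/M'$. So $M/M'$ is not $r$-admissible, and $\gamma_r(M)\ge c$. Conversely, by the second formula of Lemma \ref{minmax} and by \eqref{order}, every $M$ is the initial monomial of a product of minors on which $v_r$ is at least $\gamma_r(M)$.

(2) The inclusion $\subset$ follows from \eqref{order}. If $M$ is the initial monomial of an element of the intersection, then $\alpha_\bb(M)\ge c$ by (1) and Lemma \ref{minmax}. So $M$ is divisible by the initial monomial of a generator of $F_c(\bb)$. Hence the two ideals have the same initial ideal.
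\end{proof}

\section{Frobenius splitting}\label{SectFrob}

A basis of a vector space is \emph{adapted} to a valuation $v$ if each subspace $\{v\ge c\}$ is spanned by basis elements. Three valuations need not have a common adapted basis. The next lemma gives a sufficient condition, and we will use it twice.

\begin{lemma}\label{adapted}
Let $A=\ZZ[z_1,\dots,z_s]$ be positively graded. Let $\Delta\in A$ be homogeneous, and suppose that for some real weights on the $z_i$ its only term of highest weight is $z_1\cdots z_s$. Let $v_1,\dots,v_k$ be valuations, each of one of the following two kinds.
\begin{itemize}
\item[(i)] $v=-\deg$, where $\deg$ is given by nonnegative integer weights on variables $z_1',\dots,z_s'$ with $A=\ZZ[z']$, and $\deg\Delta\le\deg(z_1'\cdots z_s')$.
\item[(ii)] $v$ is the order in variables $u_1,\dots,u_h$ as in \eqref{coord}, and $v(\Delta)\ge h$.
\end{itemize}
Then every graded component of $A\otimes K$ has a basis adapted to all of $v_1,\dots,v_k$.
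\end{lemma}

\begin{proof}
The definitions of the $v_i$ make sense over every field. Let $E$ be the component of degree $D$, and choose $B$ such that $|v_i(f)|\le B$ for all $i$ and all $0\ne f\in E$. For $c\in\ZZ^k$ set
$$
E(c)=\{f\in E: v_i(f)\ge c_i\text{ for all }i\},\qquad E^+(c)=\sum_iE(c+\varepsilon_i),
$$
where $\varepsilon_i$ is the $i$th unit vector. For $c\in[-B,B]^k$ choose a complement $G(c)$ of $E^+(c)$ in $E(c)$. By descending induction, $E(c)=\sum_{c'\ge c}G(c')$. So it is enough to show that the sum of the $G(c)$ is direct, or equivalently that
$$
\sum_c\bigl(\dim E(c)-\dim E^+(c)\bigr)=\dim E .
$$
The finitely many spaces $E(c)$ are defined by linear equations with integer coefficients. Hence these dimensions are the same over $K$ and over $\FF_p$ for large $p$, and we may work over $\FF_p$.

Let $\Tr$ be the linear map that sends a monomial $\prod z_i^{e_i}$ to $\prod z_i^{(e_i+1)/p-1}$ if these exponents are integers, and to $0$ otherwise. It satisfies $\Tr(f^pg)=f\Tr(g)$, and up to a nonzero scalar it does not depend on the choice of variables \cite[Section 1.3]{BK}. Set $\varphi(f)=\Tr(\Delta^{p-1}f)$. Since $\Delta$ has the degree of $z_1\cdots z_s$, the map $\varphi$ takes degree $pe$ to degree $e$. The constant $\varphi(1)$ is the coefficient of $(z_1\cdots z_s)^{p-1}$ in $\Delta^{p-1}$, namely $1$. So $\varphi(f^p)=f$. We claim that
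\begin{equation}\label{compatible}
v_i(\varphi(f))\ge v_i(f)/p .
\end{equation}
In case (i) we compute $\Tr$ in the variables $z'$. With $\sigma=\deg(z_1'\cdots z_s')$ we get $\deg\varphi(f)\le((p-1)\sigma+\deg f+\sigma)/p-\sigma=(\deg f)/p$. In case (ii) suppose that $v(f)>p(c-1)$. Then $\Delta^{p-1}f$ has order greater than $h(p-1)+p(c-1)$. So it lies in the ideal generated by the $p$th powers of the monomials of degree $c$ in $u$. As $\Tr$ extends to the localization, $v(\varphi(f))\ge c$. This proves \eqref{compatible}.

Suppose that $\sum f_c=0$ with $f_c\in G(c)$ not all zero. Choose $c$ componentwise minimal with $f=f_c\ne0$. Every other $c'$ that occurs has $c_i'>c_i$ for some $i$. Thus $f=g_1+\dots+g_k$ with $g_i\in E$ and $v_i(g_i)>c_i$. For $q=p^e>2B$ we have
$$
f=\varphi^e(f^q)=\sum_i\varphi^e(f^{q-1}g_i).
$$
Now $v_i(f^{q-1}g_i)>qc_i$, and $v_j(f^{q-1}g_i)\ge qc_j-2B>q(c_j-1)$ for all $j$. By \eqref{compatible} the $i$th summand lies in $E(c+\varepsilon_i)$. So $f\in E^+(c)\cap G(c)=0$, a contradiction.
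\end{proof}

\begin{theorem}\label{basis}
$R$ has a homogeneous basis $(\theta_M)$, indexed by the monomials, such that $\ini(\theta_M)=M$ and, for all $r$ and $c$, the ideal $P_r^{(c)}$ is spanned by the $\theta_M$ with $\gamma_r(M)\ge c$.
\end{theorem}

\begin{proof}
Each of the $m+n-1$ full diagonals of $X$ is the main diagonal of a minor. Let $\Delta$ be the product of these minors, so that $\ini(\Delta)=\prod x_{ij}$. The diagonal that ends in $(a,n)$ has length $\min(a,n)$. The one that ends in $(m,l)$, $l<n$, has length $\min(m,l)$. These lengths add up to $mn$. By \eqref{order}, which holds over $\ZZ$, and by \eqref{height},
$$
v_r(\Delta)\ge mn-\sum_{a=1}^m r(a)-\sum_{l=1}^{n-1}\min(l,\rho)=h_r .
$$
So $v_r$ is of kind (ii). Fix a degree $D$. Choose positive integer weights on the $x_{ij}$ that order the monomials of degree at most $D+m$ strictly as our monomial order does. They define a valuation of kind (i).

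By Lemma \ref{adapted}, $R_D$ has a basis adapted to this valuation and to all $v_r$. Its elements have distinct initial monomials. Proposition \ref{fitting}(1) tells us which of them lie in $P_r^{(c)}$.
\end{proof}

\section{Weight spaces}\label{SectWeight}

Let $N\subset\GL_\ell$ be the group of upper unitriangular matrices, $\nn$ its Lie algebra and $U$ the enveloping algebra of $\nn$. The basis element $E_{ij}$, $i<j$, of $\nn$ has the weight $\varepsilon_i-\varepsilon_j$. Weight spaces are denoted by subscripts. For $\beta\in\ZZ^\ell$ and $\Gamma\subset\{1,\dots,\ell\}$ we write $\beta(\Gamma)=\sum_{i\in\Gamma}\beta_i$.

\begin{theorem}\label{weight}
Let $V$ be a finite dimensional polynomial representation of $\GL_\ell$, homogeneous of degree $D$, and let $\tau\in\ZZ^\ell$ have coordinate sum $D$. Then
$$
U\,V_\tau=\bigcap_{\Gamma\subset\{1,\dots,\ell\}}\ \sum_{\beta(\Gamma)\ge\tau(\Gamma)}U\,V_\beta .
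$$
\end{theorem}

We first prove the same formula for $U$ in place of $V$. Consider the left ideals
$$
L_\Gamma^c=\sum_{\beta(\Gamma)\ge c}U\,U_\beta .
$$
Call a pair $i<j$ \emph{outgoing} if $i\in\Gamma$ and $j\notin\Gamma$. The outgoing $E_{ij}$ span an abelian subalgebra $\nn^+$, and the remaining ones span a subalgebra $\nn'$. Choose a Poincar\'e--Birkhoff--Witt basis of $U$ in which the outgoing factors are written on the right. Only these factors contribute positively to $\beta(\Gamma)$, and each of them contributes $1$. It follows that
\begin{equation}\label{pbw}
L_\Gamma^c=U\,(\nn^+)^c=U(\nn')\otimes\operatorname{Sym}^{\ge c}(\nn^+)\qquad(c\ge0),
\end{equation}
and $L_\Gamma^c=U$ for $c\le0$. So $L_\Gamma^c$ is spanned by the basis monomials with at least $c$ outgoing factors.

\begin{lemma}\label{flow}
If $\nu\in\ZZ^\ell$ has coordinate sum $0$, then $U\,U_\nu=\bigcap_\Gamma L_\Gamma^{\nu(\Gamma)}$.
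\end{lemma}

\begin{proof}
The inclusion $\subset$ is clear, so it suffices to compare the associated graded ideals in $\gr U=\operatorname{Sym}(\nn)$. By \eqref{pbw}, $\gr L_\Gamma^c$ is spanned by the monomials with at least $c$ outgoing factors. Let $\prod E_{ij}^{g_{ij}}$ be a monomial that lies in $\gr L_\Gamma^{\nu(\Gamma)}$ for all $\Gamma$. Consider the network with an edge $i\to j$ of capacity $g_{ij}$ for all $i<j$. The edges that leave $\Gamma$ have total capacity at least $\nu(\Gamma)$. By Gale's form of the max-flow min-cut theorem \cite{Ga}, this is exactly the condition for the existence of integers $0\le h_{ij}\le g_{ij}$ with
$$
\sum h_{ij}(\varepsilon_i-\varepsilon_j)=\nu .
$$
Then $\prod E_{ij}^{h_{ij}}\in\gr U_\nu$, and its multiple $\prod E_{ij}^{g_{ij}}$ lies in $\gr(U\,U_\nu)$.
\end{proof}

Intersections do not commute with the passage to a quotient in general. The next lemma removes this obstacle.

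\begin{lemma}\label{common}
$U$ has a basis that contains a basis of every $L_\Gamma^c$.
\end{lemma}

\begin{proof}
Let $z_{ij}$, $i<j$, be the coordinates on $N$, and give $z_{ij}$ and $E_{ij}$ the degree $j-i$. Then $U$ is the graded dual of $K[N]$. Every element of $N$ is uniquely a product $g(1+Z)$, where the outgoing entries of $g\in N$ vanish and $Z$ has only outgoing entries. The entry $z_{ij}$ of the product is $g_{ij}$ or $Z_{ij}$ plus a polynomial in entries closer to the diagonal. So the entries of $g$ and $Z$ are polynomial generators of $\ZZ[z]$. Let $\deg_\Gamma$ be the degree in $Z$. By \eqref{pbw}, the annihilator of $L_\Gamma^c$ in $K[N]$ is $\{f:\deg_\Gamma f<c\}$. It is therefore enough to find a homogeneous basis of $K[N]$ adapted to all valuations $-\deg_\Gamma$, and to take the dual basis.

For $0<s<\ell$ let $\Delta_s$ be the minor with the rows $1,\dots,\ell-s$ and the columns $s+1,\dots,\ell$, and set $\Delta=\prod\Delta_s$. This polynomial is homogeneous. If $z_{ij}$ has the weight $-(j-i)^2$, then by convexity the only term of highest weight of $\Delta_s$ is $\prod_iz_{i,i+s}$. So that of $\Delta$ is $\prod z_{ij}$. In view of Lemma \ref{adapted}, it remains to show that $\deg_\Gamma\Delta$ is at most the number of outgoing pairs.

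Set $x_s=|\Gamma\cap[1,s]|$ and $y_s=|[s+1,\ell]\setminus\Gamma|$. By the Cauchy--Binet formula, $\Delta_s(g(1+Z))$ is a combination, with coefficients free of $Z$, of maximal minors of the last $\ell-s$ columns of $1+Z$. Only $y_s$ of these columns involve $Z$. The columns with index in $\Gamma$ are unit vectors, and after expansion along them at most $x_s$ rows involve $Z$. Hence $\deg_\Gamma\Delta_s\le\min(x_s,y_s)$.

List $\Gamma$ as $i_1<i_2<\cdots$ and its complement as $j_1>j_2>\cdots$. There are $\min(x_s,y_s)$ pairs $(k,l)$ with $1\le k\le x_s$, $1\le l\le y_s$ and $l-k=y_s-x_s$. For each of them $i_k\le s<j_l$, so that $(i_k,j_l)$ is outgoing. Since $y_s-x_s=\ell-|\Gamma|-s$, different values of $s$ give different pairs. This proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
Both sides commute with direct sums, so we may assume that $V$ is irreducible. Let $w$ be a vector of lowest weight $\lambda$, and set $\nu=\tau-\lambda$. Then $V_\beta=U_{\beta-\lambda}w$ for all $\beta$, and we must show that
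$$
U\,U_\nu w=\bigcap_\Gamma L_\Gamma^{\nu(\Gamma)}w .
$$
The kernel $H$ of the map $U\to V$, $u\mapsto uw$, is the sum of the left ideals $U E_{i,i+1}^{c_i}$ with $c_i=\lambda_{i+1}-\lambda_i+1$ \cite[21.4]{Hu}. For $\Gamma=\{i,i+2,\dots,\ell\}$ the only outgoing pair is $(i,i+1)$, and so $UE_{i,i+1}^{c}=L_\Gamma^c$. Thus $H$, like each $L_\Gamma^c$, is spanned by part of the basis in Lemma \ref{common}. Consequently
$$
\bigcap_\Gamma\bigl(L_\Gamma^{\nu(\Gamma)}+H\bigr)=\Bigl(\bigcap_\Gamma L_\Gamma^{\nu(\Gamma)}\Bigr)+H=U\,U_\nu+H
$$
by Lemma \ref{flow}.
\end{proof}

\section{Primary decomposition}\label{SectPrim}

Let $S=(t_1,a_1),\dots,(t_d,a_d)$ be a sequence with $1\le t_j\le\min(a_j,n)$, and set
$$
J_S=I_{t_1}(a_1)\cdots I_{t_d}(a_d),\qquad e_r(S)=\sum_{j=1}^d\bigl(t_j-r(a_j)\bigr)_+ .
$$
For $\Gamma\subset\{1,\dots,d\}$ let $t(\Gamma)=\sum_{j\in\Gamma}t_j$, and let $\ba_\Gamma$ be the sequence of the $a_j$ with $j\in\Gamma$.

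\begin{theorem}\label{main}
One has
$$
J_S=\bigcap_\Gamma F_{t(\Gamma)}(\ba_\Gamma)=\bigcap_r P_r^{(e_r(S))}.
$$
In particular $J_S$ is integrally closed. Moreover, the following are equivalent for a monomial $M$:
\begin{enumerate}
\item $M\in\ini(J_S)$;
\item $\theta_M\in J_S$;
\item $\gamma_r(M)\ge e_r(S)$ for all $r$;
\item $\alpha_{\ba_\Gamma}(M)\ge t(\Gamma)$ for all $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $e_r(S)=\max_\Gamma\bigl(t(\Gamma)-r(\ba_\Gamma)\bigr)$. So the two intersections agree by Proposition \ref{fitting}(2), and (3) is equivalent to (4) by Lemma \ref{minmax}. The intersections contain $J_S$ and are defined by valuations. In view of Theorem \ref{basis}, it only remains to show that an element $f\ne0$ of the first intersection lies in $J_S$. We may assume that $f$ is homogeneous in each row and each column, say of total degree $D$.

First we reduce to the case $D=\sum t_j$. Certainly $D\ge\sum t_j$. Append $D-\sum t_j$ pairs $(1,m)$ to $S$. This makes $J_S$ smaller. The element $f$ stays in the intersection, because for $c+l\le D$ the elements of degree $D$ of $F_c(\bb)$ lie in $F_c(\bb)I_1(m)^l$.

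Next we polarize. Let $f$ have degree $c_i$ in row $i$ and degree $c_k'$ in column $k$. Take a generic $D\times D$ matrix $\tilde X$. Divide its rows into consecutive groups of sizes $c_1,\dots,c_m$ and its columns into groups of sizes $c_1',\dots,c_n'$, and set $\tilde a=c_1+\dots+c_a$. Replace $x_{ik}$ by the sum of the entries in block $(i,k)$ of $\tilde X$. By the Cauchy--Binet formula this maps $I_s(a)$ into the ideal $\tilde I_s(\tilde a)$ of $s$-minors of the first $\tilde a$ rows of $\tilde X$. Let $\tilde f$ be the part of the image of $f$ that has degree $1$ in every row and column. Then $\tilde f$ lies in the corresponding intersection for $\tilde X$. In the other direction, replace all entries in block $(i,k)$ by $x_{ik}$. This maps $\tilde I_s(\tilde a)$ into $I_s(a)$, and $\tilde f$ to $\prod c_i!\prod c_k'!\cdot f$.

We may therefore assume that $m=n=D$ and that $f$ lies in the space $W$ spanned by the monomials $x_\sigma=\prod x_{i\sigma(i)}$, $\sigma$ a permutation. (The inequalities $t_j\le a_j$ will not be used.) Define $\omega:W\to W$ by $\omega(x_\sigma)=\operatorname{sgn}(\sigma)x_\sigma$. It takes a product of minors $\prod[A_i\,|\,C_i]\in W$, up to sign, to the product of permanents $\prod\per[A_i\,|\,C_i]$.

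For each $j$ insert a row of new indeterminates between the rows $a_j$ and $a_j+1$ of $X$, in any order if several $a_j$ coincide. We obtain an $\ell\times D$ matrix $Y$ with $\ell=D+d$. Let $q_j$ be the position of the $j$th new row. Let $V\subset K[Y]$ be spanned by the monomials that have exactly one factor from each column. It is a $\GL_\ell$-module on which $E_{ij}$ acts as $\sum_ky_{ik}\,\partial/\partial y_{jk}$, and $W$ is one of its weight spaces.

We claim that $U\,V_\beta\cap W$ is spanned by the products
\begin{equation}\label{perm}
\prod_{i=1}^\ell\per[A_i\,|\,C_i],\qquad |A_i|=|C_i|=\beta_i,\quad A_i\subset\{1,\dots,i\},
\end{equation}
in which the $A_i$ partition the old rows and the $C_i$ partition the columns. Indeed, $V_\beta$ is spanned by the monomials $\prod_i\prod_{k\in C_i}y_{ik}$. The $U$-module generated by such a monomial is the span of its orbit under the upper triangular group. So it is spanned by the coefficients of
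$$
\prod_i\prod_{k\in C_i}\Bigl(\sum_{h\le i}g_{hi}\,y_{hk}\Bigr),
$$
viewed as a polynomial in the $g_{hi}$. These coefficients are weight vectors, and the nonzero ones in $W$ are the products \eqref{perm}.

Now set $\tau=\sum_jt_j\varepsilon_{q_j}$. By the claim,
$$
U\,V_\tau\cap W=\omega(J_S\cap W).
$$
Let $\Gamma'\subset\{1,\dots,\ell\}$ and $\Gamma=\{j:q_j\in\Gamma'\}$, so that $\tau(\Gamma')=t(\Gamma)$. The space $F_{t(\Gamma)}(\ba_\Gamma)\cap W$ is spanned by products that consist of an $s_j$-minor of the first $a_j$ old rows for each $j\in\Gamma$, where $\sum s_j=t(\Gamma)$, and of one variable from each remaining old row. Up to sign, $\omega$ takes such a product to one of the form \eqref{perm}. Here $\beta_{q_j}=s_j$ for $j\in\Gamma$, $\beta_i=1$ for the remaining old rows, and $\beta_i=0$ otherwise. In particular $\beta(\Gamma')\ge\tau(\Gamma')$. Hence
$$
\omega(f)\in\sum_{\beta(\Gamma')\ge\tau(\Gamma')}U\,V_\beta\qquad\text{for all }\Gamma'.
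$$
Theorem \ref{weight} gives $\omega(f)\in U\,V_\tau$, and so $f\in J_S$.
\end{proof}

If all $a_j=m$, then Theorem \ref{main} gives back the decomposition of \cite{DEP}. In that case, and in the case $t_j=a_j$ of \cite{BBC}, only primes of the form $I_t(a)$ are needed. In general their sums cannot be avoided.

\begin{example}
For $m=n=3$ the theorem gives
$$
I_1(1)I_2(3)=I_1(1)\cap I_2(3)\cap\bigl(I_1(1)+I_2(3)\bigr)^{(2)}\cap I_1(2)^2\cap I_1(3)^3 .
$$
The element $x_{33}[1\,2\,|\,1\,2]$ lies in all components but the third.
\end{example}

\begin{example}\label{char2}
Let $m=n=4$ and $f=x_{44}[1\,2\,3\,|\,1\,2\,3]$. Over any field $f$ lies in both intersections for $S=(2,4),(2,4)$. It is well known that $f\notin I_2(4)^2$ in characteristic $2$. In fact, $f$ has three terms $x_\sigma$ with $\sigma$ odd, whereas a product of two complementary $2$-minors has two.
\end{example}

\section{Sagbi deformation}\label{SectSagbi}

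We use the following theorem of Conca, Herzog and Valla \cite[Cor.~2.3]{CHV}. If the initial algebra of a graded subalgebra of a polynomial ring over $K$ is a normal affine semigroup ring, then the subalgebra is normal, is Cohen--Macaulay and has rational singularities.

For a vector $k=(k_1,\dots,k_d)$ of nonnegative rational numbers set
$$
e_r(k)=\sum_jk_j\bigl(t_j-r(a_j)\bigr)_+,\qquad J(k)=\{f\in R: v_r(f)\ge e_r(k)\text{ for all }r\}.
$$
Evidently $J(k)J(k')\subset J(k+k')$. For $k\in\NN^d$, Theorem \ref{main} says that $J(k)=\prod_jI_{t_j}(a_j)^{k_j}$.

\begin{theorem}\label{rees}
The multi-Rees algebra $\Rees=R[I_{t_1}(a_1)y_1,\dots,I_{t_d}(a_d)y_d]$ has a finite Sagbi basis. It is a normal Cohen--Macaulay domain with rational singularities.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $\ini(\Rees)$ is spanned by the monomials $My^k$ with $\gamma_r(M)\ge e_r(k)$ for all $r$. Whether a monomial is $r$-admissible depends only on its support. Hence $\gamma_r(M)$ is the minimum, over the $r$-admissible sets $Z$ of positions, of the number of factors of $M$ outside $Z$. Each of these numbers is a linear form in the exponent vector of $M$, and $e_r$ is linear in $k$. So the monomials of $\ini(\Rees)$ are the lattice points of a rational polyhedral cone.
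\end{proof}

Since all the ideals $J_S$ are spanned by parts of one basis, we can handle their sums as well. Every product of the primes $P_r$ is such a sum.

\begin{corollary}\label{sums}
Let $\mathcal E\subset\NN^d$ be finite and nonempty, and $I=\sum_{k\in\mathcal E}J(k)$.
\begin{enumerate}
\item $\ini(I)=\sum_{k\in\mathcal E}\ini(J(k))$.
\item The integral closure of $I^s$ is the sum $I_{[s]}$ of the ideals $J(k)$ with $k$ a rational point of $s\cdot\operatorname{conv}(\mathcal E)$.
\item The normalization of the Rees algebra of $I$ is Cohen--Macaulay and has rational singularities.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{basis}, each $J(k)$ is spanned by the $\theta_M$ with $\gamma_r(M)\ge e_r(k)$ for all $r$. This gives (1). It also shows that the initial algebra of $\Rees'=\bigoplus_sI_{[s]}y^s$ is spanned by the lattice points of a projection of a rational polyhedral cone. So $\Rees'$ is normal and Cohen--Macaulay and has rational singularities. It contains $R[Iy]$. Let $f\in J(k)$ with $k\in s\cdot\operatorname{conv}(\mathcal E)$ rational. Some positive multiple $qk$ is a sum of $qs$ elements of $\mathcal E$, and then $f^q\in J(qk)\subset I^{qs}$. Thus $\Rees'$ is integral over $R[Iy]$, and (2) and (3) follow.
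\end{proof}

For $m\ge n$ the matrices of rank $n$ form a $\GL_n$-bundle over the Grassmannian of $n$-planes in $K^m$. The $P_r$ with $r(m)=n$ define the preimages of the Schubert varieties, and blowing up and normalizing commute with smooth base change. So Corollary \ref{sums} has the following consequence.

\begin{corollary}
In characteristic $0$, the normalized blowup of a Grassmannian along a Schubert variety has rational singularities.
\end{corollary}

\section{Ladders}\label{SectLadder}

We return to the products \eqref{product}. Suppose that the blocks form a ladder. Then their corners lie on a lattice path $(a(i),b(i))$, $i=0,\dots,m+n$, that leads from $(0,n)$ to $(m,0)$, each step raising $a$ or lowering $b$ by $1$. Let $(a_j,b_j)$ be the point with the index $i_j$.

Consider the functions $s:\{0,\dots,m+n\}\to\NN$ that vanish at both ends, increase by $0$ or $1$ in the steps that raise $a$, and decrease by $0$ or $1$ in the other steps. They define the ladder determinantal ideals
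$$
Q_s=\sum_iI_{s(i)+1}(X_{a(i)b(i)}).
$$

\begin{theorem}\label{ladder}
The ideals $Q_s$ are prime, and
$$
\prod_{j=1}^dI_{t_j}(X_{a_jb_j})=\bigcap_sQ_s^{(e_s)},\qquad e_s=\sum_j\bigl(t_j-s(i_j)\bigr)_+ .
$$
The multi-Rees algebra of the factors is a normal Cohen--Macaulay domain with rational singularities.
\end{theorem}

\begin{proof}
We form an $(m+n)\times n$ matrix $Y^0$ as follows. If step $i$ raises $a$, then row $i$ of $Y^0$ is row $a(i)$ of $X$. Otherwise it is the unit vector $\varepsilon_{b(i)+1}$. The first $i$ rows of $Y^0$ are then the first $a(i)$ rows of $X$ together with $\varepsilon_{b(i)+1},\dots,\varepsilon_n$. So their $(t+n-b(i))$-minors generate $I_t(X_{a(i)b(i)})$.

Let $Y$ be a generic $(m+n)\times n$ matrix, and $\delta$ its maximal minor on the rows in which $Y^0$ has the unit vectors. Where $\delta\ne0$ there is a unique factorization $Y=Y^0g$ with $g\in\GL_n$. Hence
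$$
K[Y][\delta^{-1}]=R\otimes K[\GL_n].
$$
In this ring the ideal of $(t+n-b(i))$-minors of the first $i$ rows of $Y$ is the extension of $I_t(X_{a(i)b(i)})$. Let $r$ be a rank function for $Y$, and set $s(i)=r(i)-n+b(i)$. If $s$ has a negative value, then $P_r$ extends to the unit ideal. Otherwise $s$ is one of the functions above, and $P_r$ and $Q_s$ have the same extension. All these functions $s$ arise in this way.

The ring $R\otimes K[\GL_n]$ is a faithfully flat localization of a polynomial ring over $R$. So symbolic powers commute with the extension, and all assertions descend from Theorems \ref{main} and \ref{rees}, applied to $Y$ and the pairs $(t_j+n-b_j,\,i_j)$.
\end{proof}

For maximal minors the ladder condition is not needed \cite{BC3}. For minors of arbitrary size it is.

\begin{example}\label{nested}
Let $m=n=3$, let $J=I_1(X_{22})I_2(X)$, and let $C_{ij}$ be the cofactors of $X$. Set $f=\det X$ and $g=x_{33}C_{33}$. Laplace expansion and Jacobi's identity give
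$$
f+g=\sum_{i,j\le2}x_{ij}C_{ij}\in J,\qquad fg=C_{33}(C_{11}C_{22}-C_{12}C_{21})\in J^2 .
$$
So $f$ is integral over $J$. If $f\in J$, then $f=\sum_{i,j\le2}c_{ij}x_{ij}C_{ij}$ with $c_{ij}\in K$, for reasons of multidegree. The four permutations that move $3$ force $c_{ij}=1$ for all $i,j$. The identity permutation then gives $1=2$. Hence $J$ is not integrally closed.
\end{example}

The normalization in Corollary \ref{sums} cannot be omitted either.

\begin{example}
Let $m=n=6$ and $I=I_2(X_{36})+I_2(X_{63})$. By the proof of Theorem \ref{ladder}, this ideal corresponds to one of the $P_r$. Let $f$ and $g$ be the determinants of the northeast and the southwest $3\times3$ block. Then $f^2,g^2\in I^3$, since they are the determinants of the adjugate matrices. So $fg$ is integral over $I^3$. If we set $X_{33}=0$, the elements of degree $6$ of $I^3$ become sums of monomials of even degree in the northeast block. Therefore $fg\notin I^3$.
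\end{example}

\section{Equivariant Hilbert series}\label{SectHilb}

The ideals $J_S$ are stable under $\GL_n$ and under the diagonal torus of $\GL_m$. We compute their characters with the Knuth--Robinson--Schensted correspondence, in the version of \cite{BBC}. Tableaux have strictly increasing rows and weakly increasing columns. Let $\sigma_\lambda(v)$ be the generating function of the tableaux of shape $\lambda$ with entries at most $n$. It is the character of an irreducible $\GL_n$-module, or $0$. We give $x_{ij}$ the multidegree $u_iv_j$, and we write $u^T$ for the monomial that records the entries of a tableau $T$.

For a word $w$, let $\alpha_\bb(w)$ be the largest total length of disjoint strictly increasing subsequences of which the $i$th has entries at most $b_i$. For a tableau $T$ we apply this to the word obtained by reading the rows of $T$ from the bottom to the top.

\begin{theorem}\label{hilbert}
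One has
$$
\Hilb(J_S)=\sum_Tu^T\sigma_{\operatorname{shape}(T)}(v),
$$
where $T$ runs through the tableaux with entries at most $m$ such that $\alpha_{\ba_\Gamma}(T)\ge t(\Gamma)$ for all $\Gamma\subset\{1,\dots,d\}$.
\end{theorem}

\begin{proof}
Sort the factors of a monomial $M$ by increasing column index, and within a column by decreasing row index. Let $w$ be the resulting word of row indices. The chains of $M$ are the strictly increasing subsequences of $w$, so $\alpha_\bb(M)=\alpha_\bb(w)$. The correspondence is a multidegree preserving bijection from the monomials to the pairs $(T,T')$ of tableaux of equal shape, where $T$ is the insertion tableau of $w$. The word of $T$ arises from $w$ by Knuth's moves on three adjacent letters,
$$
xzy\leftrightarrow zxy\quad(x<y\le z),\qquad yxz\leftrightarrow yzx\quad(x\le y<z).
$$
In view of Theorem \ref{main}, it is enough to show that these moves preserve $\alpha_\bb$.

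A move from right to left destroys no increasing subsequence. A move from left to right destroys only a subsequence of the form $(A,x,z,B)$. If $y$ is not used by the other subsequences, we let it replace $z$ in the first move and $x$ in the second. Otherwise $y$ lies in another subsequence $(A',y,B')$. Then we replace the two subsequences by
$$
(A',z,B),\ (A,x,y,B')\qquad\text{or}\qquad(A',y,z,B),\ (A,x,B'),
$$
for the first and the second move respectively. The total length is unchanged. The new subsequence that ends with $B$ satisfies the bound of the old one that ends with $B$, and likewise for $B'$.
\end{proof}

By Corollary \ref{sums}(1), the same formula holds for a sum of ideals $J_S$ if one takes the union of their sets of tableaux. In particular it gives the $\GL_n$-decomposition of every product of the prime ideals $P_r$.

\begin{thebibliography}{99}

\bibitem{BKK} P. Baumann, J. Kamnitzer and A. Knutson, \emph{The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures}. Acta Math. 227 (2021), 1--101.

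\bibitem{BBC} A. Berget, W. Bruns and A. Conca, \emph{Ideals generated by superstandard tableaux}. In: Commutative algebra and noncommutative algebraic geometry II, MSRI Publ. 68, Cambridge University Press, 2015.

\bibitem{BMMSS} S. Bisui, A. Maithani, K. Mohana Sundaram, A. Seceleanu and S. Stern, \emph{Symbolic powers and asymptotic invariants of invariant ideals in determinantal rings}. arXiv:2611.19607.

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}. Birkh\"auser, 2005.

\bibitem{Br} W. Bruns, \emph{Algebras defined by powers of determinantal ideals}. J. Algebra 142 (1991), 150--163.

\bibitem{BC1} W. Bruns and A. Conca, \emph{KRS and powers of determinantal ideals}. Compositio Math. 111 (1998), 111--122.

\bibitem{BC2} W. Bruns and A. Conca, \emph{Gr\"obner bases and determinantal ideals}. In: Commutative algebra, singularities and computer algebra, Kluwer, 2003, 9--66.

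\bibitem{BC3} W. Bruns and A. Conca, \emph{Products of Borel fixed ideals of maximal minors}. Adv. in Appl. Math. 91 (2017), 1--23.

\bibitem{BC4} W. Bruns and A. Conca, \emph{Linear resolutions of powers and products}. arXiv:1602.07996.

\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal rings}. Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{CHV} A. Conca, J. Herzog and G. Valla, \emph{Sagbi bases with applications to blow-up algebras}. J. Reine Angew. Math. 474 (1996), 113--138.

\bibitem{DEP} C. De Concini, D. Eisenbud and C. Procesi, \emph{Young diagrams and determinantal varieties}. Invent. Math. 56 (1980), 129--165.

\bibitem{DMN} A. De Stefani, J. Monta\~no and L. N\'u\~nez-Betancourt, \emph{Blowup algebras of determinantal ideals in prime characteristic}. J. London Math. Soc. 110 (2024).

\bibitem{DMNSV} A. De Stefani, J. Monta\~no, L. N\'u\~nez-Betancourt, L. Seccia and M. Varbaro, \emph{Ladder determinantal varieties and their symbolic blowups}. Preprint, 2023.

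\bibitem{Fu} W. Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}. Duke Math. J. 65 (1992), 381--420.

\bibitem{Ga} D. Gale, \emph{A theorem on flows in networks}. Pacific J. Math. 7 (1957), 1073--1082.

\bibitem{Gr} C. Greene, \emph{Some partitions associated with a partially ordered set}. J. Combin. Theory Ser. A 20 (1976), 69--79.

\bibitem{GK} C. Greene and D. J. Kleitman, \emph{The structure of Sperner $k$-families}. J. Combin. Theory Ser. A 20 (1976), 41--68.

\bibitem{HT} J. Herzog and N. V. Trung, \emph{Gr\"obner bases and multiplicity of determinantal and Pfaffian ideals}. Adv. Math. 96 (1992), 1--37.

\bibitem{Hu} J. E. Humphreys, \emph{Introduction to Lie algebras and representation theory}. Springer, 1972.

\bibitem{Kn} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}. arXiv:0911.4941.

\bibitem{Su} S. Sullivant, \emph{Combinatorial symbolic powers}. J. Algebra 319 (2008), 115--142.

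\end{thebibliography}

\end{document}
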